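\documentclass[aps,pre,onecolumn,notitlepage,10pt]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sR}{\mathsf{R}}

\begin{document}

\title{Asymptotically exact adaptive Thouless--Anderson--Palmer equation\\ for higher-order Markov random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The adaptive Thouless--Anderson--Palmer (TAP) approximation infers the marginals of a pairwise Markov random field (MRF) without knowledge of the ensemble of its couplings. Takahashi, Yasuda, and Tanaka extended it to higher-order MRFs by an ansatz. We show that their equation can have a nonvanishing error per variable at arbitrarily high temperature, and we give an equation that removes this error. It applies to interactions of any fixed order and to arbitrary bounded variables. For deterministic couplings that satisfy a dense high-temperature condition, we prove that its iteration converges geometrically to a unique solution. We also bound the errors of the free energy, marginals, and covariance matrix by two explicit functions of the couplings, uniformly in the external fields. The errors per variable vanish for every rotationally invariant sub-Gaussian ensemble at high temperature, however the couplings are correlated within or between orders.
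\end{abstract}

\maketitle

\section{Introduction}

Markov random fields (MRFs) describe interacting variables in statistical physics, computer vision, and machine learning. Their expectations are sums over exponentially many states, and mean-field methods replace these sums by closed equations. For dense models, the naive mean-field equation needs the reaction term of Thouless, Anderson, and Palmer (TAP)~\cite{TAP}, whose form depends on the ensemble of the couplings. The adaptive TAP approximation of Opper and Winther~\cite{OW} computes this term from the given coupling matrix.

For pairwise MRFs, the same equation follows from the naive mean-field approximation when the linear response is required to reproduce the single-site variances. This requirement is called diagonal consistency~\cite{YT,RR}. Takahashi, Yasuda, and Tanaka~\cite{TYT} established the equivalence for general scalar variables and adopted it as an ansatz for higher-order Boltzmann machines. They left open the accuracy and convergence of the resulting equation, as well as the treatment of terms such as $x_i^2x_j$.

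Rigorous TAP theory has concentrated on two kinds of ensembles. For rotationally invariant \emph{pairwise} couplings, Maillard \emph{et al.}~\cite{Maillard} related the adaptive TAP approximation to the Plefka expansion, and the free energy and TAP equations were proved at high temperature in Refs.~\cite{FW,FLS}. Recent work treats universality over coupling matrices~\cite{FMWW} and the free energy at all temperatures~\cite{OAI}. For \emph{higher-order} couplings, TAP descriptions are known even at low temperature, but for independent Gaussian couplings, with a reaction term determined by the ensemble~\cite{AJ,CPS,CT}. To our knowledge, no TAP equation has been justified for general correlated or deterministic coupling tensors.

The goal of this study is to obtain such an equation at high temperature. We extend the Opper--Winther free energy by half the mean-square residual of the best quadratic fit to the energy under a Gaussian distribution. We prove convergence (Theorem~\ref{th:conv}), a deterministic error bound (Theorem~\ref{th:main}), and asymptotic exactness for correlated random tensors (Theorem~\ref{th:rand}). We also exhibit two cubic models on which our equation is asymptotically exact and that of Ref.~\cite{TYT} is not (Proposition~\ref{pr:fail}).

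Two ingredients come from elsewhere. The added term is the second-order term of the two-particle irreducible functional of many-body theory~\cite{LW,CJT}, and combining it with an exact local term resembles self-energy embedding~\cite{KGZ}. Our proof uses Eldan's stochastic localization~\cite{Eldan}. This process was driven by a TAP magnetization in Ref.~\cite{EMS}, and Davies \emph{et al.}~\cite{DLSS} compared such a process with densities built from the TAP free energy of the Sherrington--Kirkpatrick model. We use it to show that approximate diagonal consistency, valid for all fields, forces the free energy to be accurate. No estimate of the true correlations is needed as input.

Section~\ref{sec:model} formulates the equation. Section~\ref{sec:response} proves its convergence and analyzes its linear response. Section~\ref{sec:accuracy} gives the error bounds and the comparison with Ref.~\cite{TYT}, and Section~\ref{sec:end} discusses the limitations. The tensor estimates are in the appendices.

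\section{Markov random field with polynomial energy function}
\label{sec:model}

Let $x=(x_1,\dots,x_n)\in\mathbb{R}^N$, where $n\ge3$, $N=nq$, and each $x_i$ lies in the unit ball of $\mathbb{R}^q$. We consider
\begin{equation}
P(dx):=\frac1Z e^{f(x)}\prod_{i=1}^n\rho_i(dx_i),\qquad
f(x):=\sum_{k=2}^p\frac1{k!}\langle J_k,x^{\otimes k}\rangle,\qquad \Phi:=\ln Z .
\end{equation}
The $J_k$ are symmetric tensors on $\mathbb{R}^N$. The $\rho_i$ are arbitrary nonzero finite measures on the unit ball, and they contain all fields and anisotropies. Reference~\cite{TYT} treats $q=1$ and multilinear $f$. The choice $x_i=(\sigma_i,\sigma_i^2)/\sqrt2$ makes $\sigma_i^2\sigma_j$ a pair interaction, and indicator vectors represent any finite alphabet.

We write $|\cdot|$ for the Euclidean norm of an array, which for a linear map is the Hilbert--Schmidt norm. The operator and trace norms are $\|\cdot\|$ and $\|\cdot\|_1$. The contraction of a tensor $T$ with a tensor $U$ of lower order is $T[U]$. For a matrix $M$, the subscripts $i,j$ select $q\times q$ blocks, and $\dg M$ is the block-diagonal part. The subscripts $a,b,c$ select coordinates, with unit vectors $e_a$. A dot denotes a directional derivative. Positive constants $C$ and $c$ depend only on $p$ and $q$.

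\subsection{Gibbs free energy and Gaussian residual}

For a vector $m$ and a symmetric matrix $\chi$, define
\begin{equation}
T_k(m,\chi):=\sum_{j,l\ge0}\frac{1}{j!\,l!\,2^l}\,J_{k+j+2l}[m^{\otimes j}\otimes\chi^{\otimes l}],
\label{eq:T}
\end{equation}
where $J_k=0$ unless $2\le k\le p$. When $\chi\succeq0$, this is the mean of $\nabla^kf$ under $\mathcal N(m,\chi)$. Let $T\star_rT'$ be the tensor obtained by joining $r$ indices of $T$ to $r$ indices of $T'$, each pair through the matrix $\chi$. We set
\begin{equation}
W(m,\chi):=T_0+\frac12\sum_{k\ge3}\frac1{k!}\,T_k\star_kT_k .
\label{eq:W}
\end{equation}
By the Hermite expansion, the sum is the mean-square distance under $\mathcal N(m,\chi)$ from $f$ to the polynomials of degree at most two.

Define a vector $g$ and a symmetric matrix $B$ by $\dot W=g\cdot\dot m+\frac12\langle B,\dot\chi\rangle$. Since $\dot T_k=T_{k+1}[\dot m]+\frac12T_{k+2}[\dot\chi]$,
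\begin{equation}
g=T_1+\sum_{k\ge3}\frac{T_{k+1}\star_kT_k}{k!},\qquad
B=T_2+\sum_{k\ge3}\Big(\frac{T_k\star_{k-1}T_k}{(k-1)!}+\frac{T_{k+2}\star_kT_k}{k!}\Big).
\label{eq:gB}
\end{equation}
Differentiating $g$ with respect to $m$ reproduces all terms of $B$ but one:
\begin{equation}
\frac{\partial g}{\partial m}=B-\frac12\,T_3\star_2T_3 .
\label{eq:tele}
\end{equation}
This identity is the reason for the choice \eqref{eq:W}. Its last term will cancel the leading feedback of $\chi$ on $m$.

Let $\pi_i$ be single-site distributions with means $m_i$ and covariances $S_i$, and let $\dg\chi=S:=\bigoplus_iS_i$. Our approximate Gibbs free energy is
\begin{equation}
G:=\sum_i\int\ln\frac{d\pi_i}{d\rho_i}\,d\pi_i-\frac12\ln\frac{\det\chi}{\det S}-W(m,\chi).
\label{eq:G}
\end{equation}

\subsection{Adaptive Thouless--Anderson--Palmer equation}

At a stationary point of $G$, the matrix $\chi^{-1}+B$ is block diagonal, and we write it as $S^{-1}+\Lambda$. To allow singular $S$, we put
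\[
A:=B-\Lambda,\qquad L:=(I-SA)^{-1},\qquad \Gamma:=AL .
\]
The matrix $\Gamma$ is symmetric, and $L=I+S\Gamma$. The stationarity conditions become
\begin{gather}
\pi_i(dx_i)\propto\exp\Big(g_i\cdot x_i+\frac12(x_i-m_i)^{\top}\Lambda_i(x_i-m_i)\Big)\rho_i(dx_i),\label{eq:tap1}\\
m_i=\E_{\pi_i}x_i,\qquad S_i=\Cov_{\pi_i}(x_i),\qquad \chi=LS=S+S\Gamma S,\label{eq:tap2}\\
\dg\Gamma=0,\label{eq:tap3}
\end{gather}
with $g$ and $B$ given by Eq.~\eqref{eq:gB}. We take this system as the definition of the higher-order adaptive TAP equation. The estimate of $\Phi$ is $-G$ at its solution, that is,
\begin{equation}
\hat\Phi:=-\sum_i\int\ln\frac{d\pi_i}{d\rho_i}\,d\pi_i-\frac12\ln\det(I-SA)+W(m,\chi).
\label{eq:Phihat}
\end{equation}

For $p=2$ we recover the equation of Opper and Winther. The equation of Ref.~\cite{TYT} is Eqs.~\eqref{eq:tap1}--\eqref{eq:tap3} with $g=\nabla f(m)$ and $B=\nabla^2f(m)$, which are the values of Eq.~\eqref{eq:gB} at $\chi=0$. For $p=3$, ours has
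\begin{equation}
g=\nabla f(m)+\tfrac12J_3[\chi],\qquad
B_{ab}=\partial_a\partial_bf(m)+\tfrac12\tr\big(J_3[e_a]\,\chi\,J_3[e_b]\,\chi\big).
\label{eq:cubic}
\end{equation}

We always solve Eq.~\eqref{eq:tap3} on the following branch.

\begin{lemma}\label{le:Lam}
Let $S$ and $B$ be symmetric, with $S$ block diagonal, $\|S\|\le2$, and $\|B\|\le1/100$. Exactly one symmetric block-diagonal $\Lambda$ with $\|\Lambda\|\le1/50$ satisfies $\dg\Gamma=0$. The functions $\Lambda(S,B)$ and $\Gamma(S,B)$ are smooth, and
\begin{equation}
\|\Lambda\|\le2\|B\|,\qquad\|\Gamma\|\le4\|B\|,\qquad
|\dot\Lambda|+|\dot\Gamma|\le C|\dot B|+C\|B\|^2|\dot S| .
\label{eq:Lam}
\end{equation}
The last bound also holds in the operator norm.
\end{lemma}

\begin{proof}
For $\|B\|\le b\le1/100$, the map $\Lambda\mapsto\Lambda+\dg\Gamma=\dg(B+AS\Gamma)$ preserves the ball $\|\Lambda\|\le2b$. Indeed, there $\|A\|\le3b$, $\|L-I\|\le0.07$, and $\|\Gamma\|\le4b$. Direct differentiation gives
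\[
\dot\Gamma=L^{\top}\dot AL+\Gamma\dot S\Gamma .
\]
On block-diagonal matrices, $D\mapsto\dg(L^{\top}DL)$ is within $0.15$ of the identity in either norm. Hence the map is a contraction, and its fixed point is smooth and satisfies
\begin{equation}
\dg(L^{\top}\dot\Lambda L)=\dg(L^{\top}\dot BL)+\dg(\Gamma\dot S\Gamma).
\label{eq:dLam}
\end{equation}
The bounds follow.
\end{proof}

\section{Convergence and diagonal consistency}
\label{sec:response}

In this section, we state the condition on the couplings, solve the equation, and compare $\chi$ with the full derivative of $m$ with respect to the field.

\subsection{Flat couplings}

For positive integers with $k_1+\dots+k_r=k$, let $\|T\|_{k_1,\dots,k_r}$ be the maximum of $\langle T,U_1\otimes\dots\otimes U_r\rangle$ over tensors $U_l$ of order $k_l$ with $|U_l|\le1$. These are the norms used for Gaussian chaos in Ref.~\cite{Latala}. We call $f$ \emph{$\beta$-flat} if
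\begin{equation}
\|J_k\|_{k_1,\dots,k_r}\le\beta\,n^{(1+\max_lk_l-k)/2}
\label{eq:flat}
\end{equation}
for all $k$ and all such decompositions. This is the scale of a spin glass at inverse temperature $\beta$, whose couplings have size $\beta n^{(1-k)/2}$. For $p=3$ and $q=1$, the condition is simply $\|J_2\|\le\beta$ and $\|J_3\|_{1,1,1}\le\beta/\sqrt n$.

From now on, $f$ is $\beta$-flat and $\beta\le\beta_0$, where $\beta_0=\beta_0(p,q)>0$ is sufficiently small. Let $\mathcal D:=\{(m,\chi):|m|\le\sqrt n,\ \|\chi\|\le2\}$. Our first error parameter is the size of the triangle formed by three cubic vertices:
\begin{equation}
\tau:=\sup_{\mathcal D}\frac{|X|^2}{n},\qquad
X_{abc}:=\tr\big(\chi T_3[e_a]\,\chi T_3[e_b]\,\chi T_3[e_c]\big).
\end{equation}

Introduce the linear maps $\sT u:=T_3[u]$ and $\sG Q:=\chi Q\chi$, where $Q$ is a symmetric matrix. Define $\sR$ and $\sK$ by the first of the identities
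\begin{equation}
\dot B=(\sT+\sR)\dot m+\sK\dot\chi,\qquad
\dot g=\big(B-\tfrac12\sT^*\sG\sT\big)\dot m+\tfrac12(\sT+\sR)^*\dot\chi .
\label{eq:dgB}
\end{equation}
The second follows from Eq.~\eqref{eq:tele} and the symmetry of the Hessian of $W$, which also gives $\sK^*=\sK$. Appendix~\ref{app:det} proves the following bounds.

\begin{lemma}\label{le:W}
On $\mathcal D$, we have $|W|\le C\beta n$, $|g|\le C\beta\sqrt n$, $\|B\|\le C\beta$, $\|T_3\|_{1,1,1}\le C\beta/\sqrt n$, and
\begin{gather}
|\dot g|+|\dot B|+\sqrt n\,\|\dot B\|\le C\beta(|\dot m|+|\dot\chi|),\label{eq:lip}\\
|\sR|\le C,\qquad |\sK\sG\sT|^2\le C(1+n\tau).\label{eq:hs}
\end{gather}
\end{lemma}

Fix $|m|\le\sqrt n$ and a block-diagonal $S$ with $0\preceq S\preceq I$. By Lemmas~\ref{le:Lam} and \ref{le:W}, the map $\chi\mapsto S+S\,\Gamma(S,B(m,\chi))\,S$ is a contraction on $\|\chi\|\le2$. Let $\Gamma_{m,S}$ be the value of $\Gamma$ at its fixed point. The second error parameter and the total are
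\begin{equation}
\delta:=\sup_{|m_i|\le1,\ 0\preceq S\preceq I}\ \frac1n\sum_{i\ne j}|(\Gamma_{m,S})_{ij}|^4,\qquad
\eps:=\delta+\tau+\frac1n .
\end{equation}
Since $\chi_{ij}=S_i\Gamma_{ij}S_j$ for $i\neq j$, small $\delta$ means that the computed correlations are spread over many pairs. Neither $\delta$ nor $\tau$ depends on the $\rho_i$ or involves an average over $P$.

Suppose that $m$, $S$, or the couplings vary, and let $\dot B_0$ be the variation of $B$ at fixed $\chi$. Then $\dot B=\dot B_0+\sK\dot\chi$ and $|\dot\chi|\le|\dot\Gamma|+C|\dot S|$. By Eq.~\eqref{eq:lip}, $\sK$ is bounded by $C\beta$ in both matrix norms. Equation~\eqref{eq:Lam} therefore gives
\begin{equation}
|\dot\Gamma_{m,S}|\le C(|\dot B_0|+|\dot S|),\qquad
\|\dot\Gamma_{m,S}\|\le C(\|\dot B_0\|+\|\dot S\|).
\label{eq:sens}
\end{equation}

\subsection{Convergence of the iteration}

Let $\mathcal D_1$ be the subset of $\mathcal D$ on which $|m_i|\le1$ for all $i$. Given $(m,\chi)\in\mathcal D_1$, compute $g$ and $B$, then $\Lambda$ and $\Gamma$ from Lemma~\ref{le:Lam} with $S=\dg\chi$, and then $\pi_i$ from Eq.~\eqref{eq:tap1}. Let $m_i'$ and $S_i'$ be the mean and covariance of $\pi_i$, and put $\chi':=S'+S'\Gamma S'$.

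\begin{theorem}\label{th:conv}
For all $\rho_i$, the update $(m,\chi)\mapsto(m',\chi')$ maps $\mathcal D_1$ into itself with Euclidean Lipschitz constant at most $C\beta\le1/2$. Its fixed point is the unique solution of Eqs.~\eqref{eq:tap1}--\eqref{eq:tap3} in $\mathcal D_1$, and it has $\chi\succeq0$.
\end{theorem}

\begin{proof}
Since $\tr S_i'\le1$ and $\|\Gamma\|<1$, we have $0\preceq\chi'\preceq2I$. Since $\dg\chi'=S'$, fixed points and solutions coincide. The two lemmas give $|\dot g|+|\dot\Lambda|+|\dot\Gamma|\le C\beta(|\dot m|+|\dot\chi|)$. Bounding the variation of the exponent in Eq.~\eqref{eq:tap1} gives, in total variation,
\[
\|\dot\pi_i\|_{\rm TV}\le C\big(|\dot g_i|+|\dot\Lambda_i|+\beta|\dot m_i|\big).
\]
The same bound holds for $\dot m_i'$ and $\dot S_i'$, and $|\dot\chi'|\le C|\dot S'|+|\dot\Gamma|$. The claim follows because $\mathcal D_1$ is convex.
\end{proof}

By the implicit function theorem, the solution depends smoothly on the parameters. Under a tilt $\rho_i\to e^{s\phi_i}\rho_i$ with bounded $\phi_i$, the last display acquires the term $C\|\phi_i\|_\infty$. The derivative of the solution in $s$ thus obeys
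\begin{equation}
|\dot m|^2+|\dot\chi|^2+|\dot\Lambda|^2+\sum_i\|\dot\pi_i\|_{\rm TV}^2\le C\sum_i\|\phi_i\|_\infty^2 .
\label{eq:resp}
\end{equation}
Under $J_2\to J_2+sQ$ with $\|Q\|\le1$, the explicit variations of $g$ and $B$ are $Qm$ and $Q$, so $|\dot m|+|\dot\chi|\le C\sqrt n$.

We also need the derivative of $\hat\Phi$ under these perturbations. Apart from the explicit dependence on $s$, the three terms of Eq.~\eqref{eq:Phihat} contribute
\[
-g\cdot\dot m-\tfrac12\langle\Lambda,\dot S\rangle,\qquad
\tfrac12\langle\Gamma,\dot S\rangle+\tfrac12\langle\chi,\dot A\rangle,\qquad
g\cdot\dot m+\tfrac12\langle B,\dot\chi\rangle .
\]
Here $\langle\Gamma,\dot S\rangle=0$ and $\langle\Lambda,\dot S\rangle=\langle\Lambda,\dot\chi\rangle$. The sum is the derivative of $\frac12\langle A,\chi\rangle=\frac12\tr(\Gamma S)$, which vanishes identically. Hence
\begin{equation}
\frac{d\hat\Phi}{ds}=\sum_i\E_{\pi_i}\phi_i+\frac12\langle Q,mm^{\top}+\chi\rangle .
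\label{eq:env}
\end{equation}

\subsection{Consistency of the full linear response}

Reference~\cite{TYT} imposes diagonal consistency on a response computed at fixed $\Lambda$. We need it for the full response, in which all unknowns vary.

\begin{proposition}\label{pr:cons}
Let $m(y)$ be the solution for the measures $e^{y_i\cdot x_i}\rho_i(dx_i)$. Then
\[
\Big|\tr\Big(\frac{\partial m}{\partial y}-\chi\Big)\Big|\le C\sqrt{n\eps\,\tr S}.
\]
\end{proposition}

\begin{proof}
Every dotted quantity is a linear function of $\dot y$. Call it \emph{small} if this linear map has Hilbert--Schmidt norm at most $C\sqrt{n\eps}$, and recall that $n\eps\ge1$. By Eq.~\eqref{eq:resp}, the maps giving $\dot m$, $\dot\chi$, $\dot S$, and $\dot\Lambda$ have operator norm at most $C$.

First, $\dot\Lambda$ is small. By Eq.~\eqref{eq:lip}, each of the $nq^2$ entries of $\dg(L^{\top}\dot BL)$ is a linear functional of norm at most $C/\sqrt n$. The map $D\mapsto\dg(\Gamma D\Gamma)$ on block-diagonal matrices has blocks $\Gamma_{ij}\otimes\Gamma_{ij}$, so its squared Hilbert--Schmidt norm is at most $n\delta$. Both terms on the right of Eq.~\eqref{eq:dLam} are therefore small, and the operator on the left has a bounded inverse.

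Second, $\eta:=\dot g-B\dot m$ is small. Differentiating $\chi=LS$ gives
\[
\dot\chi=\sG(\sT\dot m+\sR\dot m+\sK\dot\chi)-\chi\dot\Lambda\chi+L\dot SL^{\top}.
\]
We insert this in the term $\sT^*\dot\chi$ of Eq.~\eqref{eq:dgB}. The two terms $\sT^*\sG\sT\dot m$ cancel, and
\[
2\eta=\sR^*\dot\chi+\sT^*\sG\sR\dot m+\sT^*\sG\sK\dot\chi+\sT^*(L\dot SL^{\top})-\sT^*(\chi\dot\Lambda\chi).
\]
The first three terms are small by Eq.~\eqref{eq:hs} and $\|\sG\sT\|\le C$. For $M=L$ or $M=\chi$, the map $D\mapsto T_3[MDM^{\top}]$ sends each of the $nq^2$ block-diagonal matrix units to a vector $T_3[Me_a\otimes Me_b]$ of norm at most $C/\sqrt n$. Thus the last two terms are small as well.

Finally, differentiation of the mean of Eq.~\eqref{eq:tap1} gives $\dot m=S(\dot y+\dot g-\Lambda\dot m)+\zeta$, where
\[
\zeta_i=\tfrac12\E_{\pi_i}\big[(x_i-m_i)\,(x_i-m_i)^{\top}\dot\Lambda_i(x_i-m_i)\big],\qquad
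|\zeta_i|\le(\tr S_i)\,|\dot\Lambda_i| .
\]
We can write $\zeta=\Theta\zeta'$ with $\Theta:=\bigoplus_i(\tr S_i)I_q$ and $\zeta'$ small. Since $\dot g-\Lambda\dot m=A\dot m+\eta$,
\[
\dot m-\chi\dot y=\chi\eta+L\Theta\zeta' .
\]
Take the trace and apply the Cauchy--Schwarz inequality, using $|\chi|^2\le2\tr S$ and $|\Theta|^2\le q\tr S$.
\end{proof}

\section{Accuracy of the adaptive Thouless--Anderson--Palmer equation}
\label{sec:accuracy}

\subsection{Deterministic couplings}

We now turn consistency into accuracy. Let $P_i$ be the true marginal of $x_i$.

\begin{theorem}\label{th:main}
Let $f$ be $\beta$-flat with $\beta\le\beta_0(p,q)$. For all $\rho_1,\dots,\rho_n$, the solution of Theorem~\ref{th:conv} satisfies
\[
\frac{|\Phi-\hat\Phi|}{n}\le C\eps^{1/3},\qquad
\frac1n\sum_i\|P_i-\pi_i\|_{\rm TV}^2\le C\eps^{1/3},\qquad
\frac{\|\Cov_P(x)-\chi\|_1}{n}\le C\eps^{1/12}.
\]
\end{theorem}

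The second bound controls the mean squared errors $\mathrm{MSE}_m$ and $\mathrm{MSE}_v$ of the first and second single-site moments, which are the performance measures of Ref.~\cite{TYT}.

\begin{proof}
Normalize the $\rho_i$ to be probability measures. Let $\Phi(t,y)$ and $\hat\Phi(t,y)$ refer to the tilted measures $e^{y_i\cdot x_i-t|x_i|^2/2}\rho_i(dx_i)$, and let $\Phi_0(t,y)$ be the log-partition function for $f=0$. In Steps 1--4, the distributions $P$, $\pi:=\bigotimes_i\pi_i$, and the noninteracting distribution $P_0$ depend on $(t,y)$ in the same way. Note that $W$, $g$, and $B$ reduce to $f$, $\nabla f$, and $\nabla^2f$ at $\chi=0$. Lemmas~\ref{le:Lam} and \ref{le:W} give
\begin{equation}
|\Phi-\Phi_0|,\quad|\hat\Phi-\Phi_0|,\quad\KL(P\|P_0),\quad\KL(\pi\|P_0)\ \le\ Cn .
\label{eq:crude}
\end{equation}
In particular, we may assume $\eps\le1$.

\emph{Step 1: a differential equation.}
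Put $\mathcal L\psi:=\partial_t\psi+\frac12\Delta_y\psi+\frac12|\nabla_y\psi|^2$. Exact diagonal consistency says that $\mathcal L\Phi=\mathcal L\Phi_0=0$. By Eq.~\eqref{eq:env}, $\nabla\hat\Phi=m$ and $\partial_t\hat\Phi=-\frac12(|m|^2+\tr\chi)$. Proposition~\ref{pr:cons} thus gives
\begin{equation}
|\mathcal L\hat\Phi|\le C\sqrt{n\eps\tr S}\le Cn\sqrt\eps .
\label{eq:pde}
\end{equation}
Fix $\varphi\in\{\Phi,\hat\Phi\}$. Let $dY_t=\nabla\varphi(t,Y_t)\,dt+db_t$ with $Y_0=0$, where $b_t$ is a standard Brownian motion. The drift is bounded and Lipschitz in $y$. For $\psi\in\{\Phi,\hat\Phi,\Phi_0\}$, It\^o's formula gives
\begin{equation}
\E(\varphi-\psi)(t,Y_t)-(\varphi-\psi)(0,0)
=\E\int_0^t\Big(\mathcal L\varphi-\mathcal L\psi+\frac12|\nabla\varphi-\nabla\psi|^2\Big)(s,Y_s)\,ds .
\label{eq:ito}
\end{equation}

\emph{Step 2: localization.}
Let $0<t\le t_*:=\eps^{-1/3}$ and take $\psi=\Phi_0$. Equations~\eqref{eq:crude}--\eqref{eq:ito} imply
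\[
\frac12\,\E\int_0^t|\nabla\varphi-\nabla\Phi_0|^2\,ds\le Cn .
\]
By Girsanov's theorem, the left side is the relative entropy of the path of $Y$ with respect to the diffusion with drift $\nabla\Phi_0$. At time $t$, that diffusion has density $e^{\Phi_0(t,y)}$ with respect to $\mathcal N(0,tI)$. This is the law of $y=tx+\sqrt t\,\xi$, where $x\sim\bigotimes_i\rho_i$ and $\xi$ is an independent standard Gaussian vector. Call this joint law of $(y,x)$ the reference law. Under it, $x$ given $y$ has distribution $P_0$.

Now draw $x$ given $Y_t$ from either $P$ or $\pi$. By Eq.~\eqref{eq:crude} and the chain rule, $(Y_t,x)$ has relative entropy at most $Cn$ with respect to the reference law. Under the latter, $e^{|y-tx|^2/(4t)}$ has mean $2^{N/2}$. The entropy inequality $\E_\nu h\le\KL(\nu\|\nu_0)+\ln\E_{\nu_0}e^h$ then yields
\begin{equation}
\E\Big[\E_P|x-Y_t/t|^2+\E_\pi|x-Y_t/t|^2\Big]\le\frac{Cn}{t}.
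\label{eq:loc}
\end{equation}
In particular, $\E\tr S\le Cn/t$ along either process.

\emph{Step 3: accuracy for localized measures.}
We claim that, for every $(t,y)$ and every vector $z$,
\begin{equation}
|\Phi-\hat\Phi|\le C\big(\E_P|x-z|^2+\E_\pi|x-z|^2\big).
\label{eq:term}
\end{equation}
By definition,
\[
\Phi-\hat\Phi=\KL(\pi\|P)+\big(\E_\pi f-f(m)\big)-\big(W(m,\chi)-W(m,0)\big)+\tfrac12\ln\det(I-SA).
\]
Each of the last three terms is at most $C\tr S$ in absolute value, because $\nabla^2f$, $B$, and $A$ have operator norm at most $C\beta$, and $\chi\succeq0$. For the first term, let $w$ be the sum of the exponents in Eq.~\eqref{eq:tap1} minus $f$. Then
\[
\KL(\pi\|P)\le\KL(\pi\|P)+\KL(P\|\pi)=\E_\pi w-\E_Pw .
\]
We have $\|\nabla^2w\|\le C$ and $|\nabla w(m)|=|g(m,\chi)-g(m,0)|\le C|\chi|$. Hence $|w(x)-w(m)|\le C(\tr S+|x-m|^2)$. Equation~\eqref{eq:term} follows from $\E_\pi|x-z|^2=\tr S+|m-z|^2$.

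\emph{Step 4: the free energy.}
Use Eq.~\eqref{eq:ito} with $\{\varphi,\psi\}=\{\Phi,\hat\Phi\}$ and $t=t_*$, and discard the square. Equations~\eqref{eq:pde}, \eqref{eq:loc}, and \eqref{eq:term} give
\[
(\varphi-\psi)(0,0)\le\frac{Cn}{t_*}+Cn\int_0^{t_*}\sqrt{\eps/t}\,dt\le Cn\eps^{1/3}.
\]
Both choices of $\varphi$ are allowed, so this proves the first bound.

\emph{Step 5: the marginals.}
Tilt $\rho_i$ by $e^{\phi_i}$. By Jensen's inequality, $\Phi$ increases by at least $\sum_i\E_{P_i}\phi_i$. By Eqs.~\eqref{eq:resp} and \eqref{eq:env}, $\hat\Phi$ increases by at most $\sum_i(\E_{\pi_i}\phi_i+C\|\phi_i\|_\infty^2)$. The tilt does not change $\eps$, so
\[
\sum_i\big(\E_{P_i}\phi_i-\E_{\pi_i}\phi_i-C\|\phi_i\|_\infty^2\big)\le Cn\eps^{1/3}.
\]
The second bound follows on taking $\phi_i=\pm c\|P_i-\pi_i\|_{\rm TV}$ on the positive and negative sets of $P_i-\pi_i$.

\emph{Step 6: the covariance.}
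Replace $J_2$ by $J_2+sQ$, where $Q$ is symmetric, $\|Q\|\le1$, and $s=c\eps^{1/4}$. After halving $\beta_0$ and taking $c$ small, Step 4 applies to this model too. The value of $\tau$ is unchanged. By Eq.~\eqref{eq:sens}, $\Gamma_{m,S}$ changes by a matrix $M$ with $\|M\|\le Cs$. Since $\sum_{ij}|M_{ij}|^4\le Cn\|M\|^4$, the new value of $\eps$ is at most $C\eps$. The second derivative of $\hat\Phi$ in $s$ is at most $Cn$, by Eq.~\eqref{eq:env} and $|\dot m|+|\dot\chi|\le C\sqrt n$. The argument of Step 5 gives
\[
\frac s2\big\langle Q,\E_Pxx^{\top}-mm^{\top}-\chi\big\rangle\le Cn(\eps^{1/3}+s^2).
\]
Maximizing over $Q$ bounds the trace norm of $\E_Pxx^{\top}-mm^{\top}-\chi$ by $Cn\eps^{1/12}$. Replacing $m$ by $\E_Px$ costs at most $2\sqrt n\,|m-\E_Px|\le Cn\eps^{1/6}$.
\end{proof}

\subsection{Correlated random couplings}

We call a random tensor $J_k$ \emph{$\beta$-sub-Gaussian} if
\begin{equation}
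\E\exp\langle J_k,U\rangle\le\exp\big(\tfrac12\beta^2n^{1-k}|U|^2\big)\quad\text{for all }U .
\label{eq:sg}
\end{equation}
This condition assumes no independence and says nothing about the dependence between different orders. Appendix~\ref{app:rand} proves the following result.

\begin{theorem}\label{th:rand}
Let $\beta\le\beta_1(p,q)$, a positive constant, and let $J_2,\dots,J_p$ be $\beta$-sub-Gaussian. Assume one of the following.

(a) The law of $f$ is invariant under $x\mapsto Ox$ for all $O\in SO(N)$. In this case $\|J_2\|\le\beta$ may replace the assumption on $J_2$.

(b) The entries of the $J_k$ are, up to symmetry, independent centered Gaussians, with any variances compatible with Eq.~\eqref{eq:sg}.

Then, with probability at least $1-Ce^{-n}$, the function $f$ is $C\beta$-flat and $\eps\le C\sqrt{(\ln n)/n}$.
\end{theorem}

On this event, the error of the free energy per site and the mean squared error of the marginals are at most $C((\ln n)/n)^{1/6}$. This holds simultaneously for all $\rho_i$, including fields that depend on the couplings. Case (a) allows any spectrum of $J_2$ in $[-\beta,\beta]$, with higher-order tensors that are correlated with its eigenvectors. Case (b) includes multipartite models. The conclusion also survives the addition of any tensors with $|J_k'|\le\beta n^{1-k/2}$, such as uniform ferromagnetic interactions.

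\subsection{Comparison with the naive mean-field approximation with diagonal consistency}

Consider two models with $q=1$, uniform $\rho_i$, and independent standard Gaussians $\xi_{abc}$:
\begin{align*}
\text{(I)}\quad&x_i\in\{-1,0,1\},& f(x)&=\frac\beta n\sum_{a<b<c}\xi_{abc}\,x_ax_bx_c,\\
\text{(II)}\quad&x_i\in\{-1,1\},& f(x)&=\frac{\beta}{\sqrt6\,n}\sum_{a,b,c}\xi_{abc}\,(\Pi x)_a(\Pi x)_b(\Pi x)_c .
\end{align*}
In (II), $n$ is even and $\Pi$ is the projection onto an independent uniformly random subspace of dimension $n/2$. The equation of Ref.~\cite{TYT} is applied to (II) after reducing $f$ to multilinear form by $x_i^2=1$. Both models are $\sqrt6\beta$-sub-Gaussian, and they fall under cases (b) and (a), respectively. For small $\beta$, all three errors in Theorem~\ref{th:main} therefore tend to zero.

\begin{proposition}\label{pr:fail}
For every sufficiently small $\beta>0$ there is $c_\beta>0$ with the following property. With probability tending to one, every solution of the equation of Ref.~\cite{TYT} with positive definite $\chi$ satisfies
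\[
\mathrm{MSE}_m+\mathrm{MSE}_v\ge c_\beta\ \text{ in (I)},\qquad
\mathrm{MSE}_m+\frac1n\|\Cov_P(x)-\chi\|_1\ge c_\beta\ \text{ in (II)} .
\]
\end{proposition}

\begin{proof}
We first locate the true moments. In each model we find a matrix $\chi^0$ and a matrix $B^0$ such that $(0,\chi^0)$ would be fixed by our update if $(g,B)$ were $(0,B^0)$, and such that
\begin{equation}
\E\big[|g(0,\chi^0)|^2+|B(0,\chi^0)-B^0|^2\big]\le C .
\label{eq:approx}
\end{equation}
The update is Lipschitz in $(g,B)$. By Theorem~\ref{th:conv}, the distance from our solution to $(0,\chi^0)$ is then bounded in probability. Theorem~\ref{th:main} transfers this to the true moments.

In (I), let $v_*\in(2/3,1)$ solve $v_*=2/(2+e^{-\beta^2v_*^2/4})$. Take $\chi^0=v_*I$ and $B^0=\frac12\beta^2v_*^2I$, for which $\Lambda=B^0$ and $\Gamma=0$. In Eq.~\eqref{eq:cubic}, $g=0$. The matrix $\tr(J_3[e_a]J_3[e_b])$ has mean $\beta^2(1+O(1/n))I$, and each entry has variance $O(n^{-2})$. This proves Eq.~\eqref{eq:approx}. Thus the true first and second moments tend to $0$ and $v_*$ in mean square over the sites.

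In (II), take $B^0=\sigma\Pi$ and $\chi^0=I+\Gamma(I,\sigma\Pi)$, where $\sigma$ is the least solution in $[0,\beta^2]$ of
\[
\sigma=\tfrac12\beta^2\big(\tr(\Pi\chi^0)/n\big)^2 .
\]
A solution exists and $\sigma\ge\beta^2/32$, because $\tr(\Pi\chi^0)/n\in[1/4,1]$. Given $\Pi$, the covariance of $J_3$ is $\beta^2/n^2$ times the sum of the six pairings of its indices through $\Pi$. Hence $\E|J_3[\chi^0]|^2\le C$. In the conditional mean of $B$, one pairing gives $\sigma\Pi$, and the other five have operator norm $O(1/n)$. The Gaussian Poincar\'e inequality bounds the variance of $B_{ab}$ by $Cn^{-2}\E(|J_3[e_a]|^2+|J_3[e_b]|^2)\le Cn^{-2}$. This proves Eq.~\eqref{eq:approx}. Moreover, $A=\Gamma(I-A)$ gives
\[
|\chi^0-I|\ge\tfrac12|A|\ge\tfrac12\sigma|\Pi-\dg\Pi| .
\]
Each $\Pi_{ii}$ has mean $1/2$ and variance $O(1/n)$, so $|\Pi-\dg\Pi|^2/n\to1/4$. As $\|\chi^0-I\|\le1$, the trace norm of $\chi^0-I$ is at least $|\chi^0-I|^2$. Thus $|\E_Px|^2/n\to0$, while $\|\Cov_P(x)-I\|_1/n$ stays bounded away from zero.

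Now take a solution of the equation of Ref.~\cite{TYT}. Deleting the entries of $J_3$ with repeated indices increases $\|J_3\|_{1,1,1}$ by a factor of at most eight. Indeed, the indicator of $a=b$ is the mean of $s_as_b$ over random signs, so each of the three deletions at most doubles the norm. Thus $\|B\|\le C\beta|m|/\sqrt n$. Diagonal consistency says that $S^{-1}+\Lambda$ is a critical point of the strictly convex function $\langle D,S\rangle-\ln\det(D-B)$ of diagonal matrices $D\succ B$. The branch of Lemma~\ref{le:Lam} also gives such a point, so the two coincide. Consequently $|\Lambda|+|\Gamma|\le C|m|$.

In (I), we also have $|g|=\frac12|Bm|\le C|m|$. The second moments $v_i$ of Eq.~\eqref{eq:tap1} therefore satisfy $\sum_i(v_i-2/3)^2\le C|m|^2$. In (II), $S_i=1-m_i^2$, so $\|\chi-I\|_1\le C\sqrt n\,|m|$. If $|m|^2/n$ exceeds a small constant, then $\mathrm{MSE}_m$ is bounded below. Otherwise the second error is bounded below.
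\end{proof}

\section{Discussion and conclusion}
\label{sec:end}

We have obtained an adaptive TAP equation for higher-order MRFs with a convergent iteration and a deterministic error bound. It uses only the given couplings. Evaluating $g$ and $B$ costs $O(N^{p+1})$ operations, and each step of the inner iteration for $\Lambda$ costs $O(N^3)$.

The ansatz of Ref.~\cite{TYT} sees the interactions only through their gradient and Hessian at $m$. It therefore omits the fluctuations of a local field that are nonlinear in the other variables. In model (I) these fluctuations contribute a diagonal matrix to $B$. For Ising variables a diagonal matrix only multiplies $x_i^2=1$, which is consistent with the recovery of the Ising $p$-spin TAP equation in Ref.~\cite{TYT}. The omission becomes visible for other alphabets, or when correlations between the couplings make the contribution nondiagonal.

Our results have several limitations. The constant $\beta_0$ is small and has not been evaluated, and the results cited in the introduction reach lower temperatures for their particular ensembles. For Ising variables, rapid mixing under a small Hessian is already known~\cite{Anari}; what is added here is a closed deterministic description. Flatness excludes sparse higher-order interactions of fixed strength. The parameters $\delta$ and $\tau$ are suprema, so they cannot be read off from a single solution. We do not claim that the exponents are optimal, and we do not know whether flatness alone forces $\tau\to0$.

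\appendix

\section{Derivatives of the interaction term}
\label{app:det}

We prove Lemma~\ref{le:W}. On $\mathcal D$, we have $|m|\le\sqrt n$ and $|\chi|\le C\sqrt n$. Let $\kappa$ be the largest of $k_1,\dots,k_r$. The $(j,l)$ term of Eq.~\eqref{eq:T} has $(k_1,\dots,k_r)$ norm at most
\[
C\beta\,n^{(1+\kappa'-k-j-2l)/2}\,n^{(j+l)/2},
\]
where $\kappa'=\kappa$ if $l=0$ and $\kappa'=\max(\kappa,2)$ otherwise. Since $\kappa'-l\le\kappa$, the tensors $T_k$ with $k\ge1$ obey Eq.~\eqref{eq:flat} with $C\beta$ in place of $\beta$. Similarly, $|T_0|\le C\beta n$. In particular, for $k\ge3$,
\[
|T_k|\le C\beta\sqrt n,\qquad\|T_k\|_{1,k-1}\le C\beta,\qquad
\|T_k\|_{1,1,k-2}+\|T_{k+1}\|_{2,k-1}\le C\beta n^{-1/2},
\]
\[
\|T_{k+3}\|_{3,k}\le C\beta n^{-1},\qquad\|T_{k+4}\|_{2,2,k}\le C\beta n^{-3/2}.
\]
A contraction $T\star_rT'$ is a product of two matrices with $\chi^{\otimes r}$ between them. Its Euclidean norm is at most $2^r$ times the operator norm of one factor times the Euclidean norm of the other. Its operator norm is at most $2^r$ times the product of the operator norms. Applied to Eqs.~\eqref{eq:W} and \eqref{eq:gB}, these rules give the bounds on $W$, $g$, and $B$.

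Regarded as a tensor of order three, $\sR$ is a linear combination of index permutations of $T_{k+1}\star_{k-1}T_k$ and $T_{k+3}\star_kT_k$ with $k\ge3$. We have
\[
|T_{k+1}\star_{k-1}T_k|\le C\beta^2,\qquad
\|T_{k+1}\star_{k-1}T_k\|_{1,1,1}+|T_{k+3}\star_kT_k|\le C\beta^2n^{-1/2}.
\]
Hence $|\sR|\le C$ and $\|(\sT+\sR)u\|\le C\beta n^{-1/2}|u|$.

The matrix $\sK Q$ is a linear combination of two kinds of terms. The first kind consists of
\[
T_4[Q],\quad T_{k+2}[Q]\star_{k-1}T_k,\quad T_{k+2}\star_kT_{k+2}[Q],\quad
T_{k+4}[Q]\star_kT_k,\quad T_{k+2}\big[(Q\otimes\chi^{\otimes(k-1)})T_k\big]
\]
and their transposes, with $k\ge3$. By the norms listed above, each has Euclidean norm at most $C\beta n^{-1/2}|Q|$. The second kind is
\[
(\mathsf M_kQ)_{ab}:=\big\langle T_k[e_a],(Q\otimes\chi^{\otimes(k-2)})T_k[e_b]\big\rangle,\qquad k\ge3 .
\]
It satisfies $\|\mathsf M_kQ\|\le C\|T_k\|_{1,1,k-2}\|T_k\|_{1,k-1}|Q|\le C\beta n^{-1/2}|Q|$. This proves the bound on $\|\dot B\|$ in Eq.~\eqref{eq:lip}. The bounds on $|\dot B|$ and $|\dot g|$ follow from $|\dot B|\le\sqrt N\|\dot B\|$ and Eq.~\eqref{eq:dgB}.

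Finally, $|\sG\sT|\le C\sqrt n$ and $\|\sG\sT\|\le C$. The terms of the first kind thus contribute at most $C$ to $|\sK\sG\sT|$. So does $\mathsf M_k$ for $k\ge4$, because
\[
|\mathsf M_k|\le|T_k\star_{k-2}T_k|\le C\|T_k\|_{2,k-2}|T_k|\le C .
\]
The remaining map $\mathsf M_3\sG\sT$ has the entries $X_{abc}$, so its squared norm is at most $n\tau$. This proves Eq.~\eqref{eq:hs}.

\section{Error parameters of random couplings}
\label{app:rand}

We prove Theorem~\ref{th:rand}. The bounds on flatness and $\tau$ use neither invariance nor independence.

\subsection{Flatness}

Take $1/(2r)$-nets of the $r$ unit balls in the definition of $\|J_k\|_{k_1,\dots,k_r}$. Their product has at most $\exp(Cn^\kappa)$ elements, where $\kappa=\max_lk_l$. The norm is at most twice the maximum over this product. By Eq.~\eqref{eq:sg}, each value exceeds $u\beta n^{(1-k)/2}$ with probability at most $e^{-u^2/2}$. A union bound with $u=Cn^{\kappa/2}$ shows that $f$ is $C\beta$-flat with probability at least $1-e^{-n}$.

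\subsection{The triangle}

We use the inequality of Hsu, Kakade, and Zhang~\cite{HKZ} in the following form. If a random vector $z$ satisfies $\E e^{v\cdot z}\le e^{\sigma^2|v|^2/2}$ for all $v$, then for every fixed linear map $\mathcal M$ and every $u>0$,
\begin{equation}
\Pr\big[|\mathcal Mz|>\sigma\big(|\mathcal M|+\sqrt{2u}\,\|\mathcal M\|\big)\big]\le e^{-u}.
\label{eq:hkz}
\end{equation}
For fixed $(m,\chi)\in\mathcal D$, the linear map from $J_k$ to $T_j$ in Eq.~\eqref{eq:T} has operator norm at most $Cn^{(k-j)/2}$. By H\"older's inequality over the orders $k$, the tensor $z=T_3$ satisfies the hypothesis with $\sigma=C/n$.

Put $E_l:=T_3[e_l]\chi$ and $F_l:=\chi T_3[\chi e_l]$. The symmetry of $T_3$ gives
\[
X_{abc}=\sum_{l=1}^N\big(E_l\,T_3[e_a]\,F_l\big)_{cb}.
\]
Divide the values of $l$ into at most $Cn/r$ groups of size at most $r$. A group contributes $\mathcal MT_3$ to $X$, where $\mathcal M$ applies $U\mapsto\sum_lE_lUF_l$ to each of the $N$ slices. When $f$ is flat, the Gram matrices of $(E_l)$ and $(F_l)$ have operator norm at most $C$, and
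\begin{equation}
\|E_l\|,\|F_l\|\le\frac C{\sqrt n},\qquad\|\mathcal M\|\le\frac{Cr}n,\qquad
|\mathcal M|^2=N\sum_{l,l'}\langle E_l,E_{l'}\rangle\langle F_l,F_{l'}\rangle\le Cnr .
\label{eq:class}
\end{equation}

The map $\mathcal M$ depends on the couplings, but it is described by few parameters. Consider the deterministic set of all tuples $(m,\chi,(E_l,F_l)_{l\le r})$ that satisfy Eq.~\eqref{eq:class} and $(m,\chi)\in\mathcal D$. It lies in a space of dimension at most $Crn^2$ and has diameter at most $n^C$. For flat $f$, the tensor $\mathcal MT_3(m,\chi)$ is an $n^C$-Lipschitz function of the tuple. A net with $\exp(Crn^2\ln n)$ points therefore determines it up to an error of one. Apply Eq.~\eqref{eq:hkz} on this net with $u=Crn^2\ln n$, and sum over the groups. Except with probability $2e^{-n}$,
\[
\sup_{\mathcal D}|X|\le\frac{Cn}r\cdot\frac1n\Big(\sqrt{nr}+r\sqrt{r\ln n}\Big)+\frac{Cn}{r}\,\omega,
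\]
where $\omega$ is the error of the net. Refining the mesh by a factor $1/n$ only changes the constant in its size and makes $\omega\le1/n$. The choice $r=\lceil\sqrt{n/\ln n}\,\rceil$ then gives $\tau\le C\sqrt{(\ln n)/n}$.

\subsection{The off-diagonal response}

In each case we represent the matrices $\Gamma_{m,S}$, on the event of flatness, by a random family $\Gamma(\theta)$. The parameter $\theta$ ranges over a set of dimension at most $Cn$ and diameter at most $C\sqrt n$. The family has three properties:
\begin{enumerate}
\item[(i)] $\Gamma(\theta)$ is $C$-Lipschitz in $\theta$.
\item[(ii)] For fixed $\theta$, any $1$-Lipschitz function of $\Gamma(\theta)$ deviates from its mean by more than $u$ with probability at most $2e^{-cnu^2}$.
\item[(iii)] $|\E\Gamma(\theta)_{ij}|\le C/\sqrt n$.
\end{enumerate}
These suffice. The function $\ell(\Gamma):=(\sum_{ij}|\Gamma_{ij}|^4)^{1/4}$ is $1$-Lipschitz, and (ii) and (iii) give $\E\ell^4\le C$. A union bound over a $1$-net with $\exp(Cn\ln n)$ points gives $\sup_\theta\ell\le C\sqrt{\ln n}$ with probability at least $1-e^{-n}$. Hence $\delta\le C(\ln n)^2/n$. In both cases, (i) follows from Eqs.~\eqref{eq:lip} and \eqref{eq:sens}.

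In case (a), write $f(x)=f'(Ox)$, where $f'$ has the law of $f$ and $O$ is an independent Haar element of $SO(N)$. Condition on a flat $f'$. For $\theta=(w,S)$ with $|w|\le\sqrt n$, put $\Gamma(\theta):=\Gamma_{O^{\top}w,S}$. With $B'$ denoting the function $B$ of $f'$,
\[
B(O^{\top}w,\chi)=O^{\top}B'(w,O\chi O^{\top})\,O .
\]
Thus $|\dot B_0|\le C|\dot O|$ at fixed $w$, and Eq.~\eqref{eq:sens} shows that $\Gamma(\theta)$ is $C$-Lipschitz in $O$. Property (ii) is now the concentration inequality for Lipschitz functions on $SO(N)$~\cite{Meckes}. If $D$ reverses the signs of two blocks, then $O\to OD$ preserves the Haar measure and sends $\Gamma(\theta)$ to $D\Gamma(\theta)D$. Since $n\ge3$ and $\dg\Gamma=0$, we obtain $\E\Gamma(\theta)=0$.

In case (b), write each independent entry as its standard deviation times a coordinate of a standard Gaussian vector $\xi$. The values of $\xi$ for which $f$ is $C\beta$-flat form a closed convex set. Put $\theta=(m,S)$, and let $\Gamma(\theta)$ be $\Gamma_{m,S}$ evaluated at the Euclidean projection of $\xi$ onto this set. For a variation of flat couplings, Eq.~\eqref{eq:gB} gives
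\begin{equation}
|\dot B_0|\le|\dot T_2|+C\sqrt n\max_{j\ge3}|\dot T_j|\le C\max_kn^{k/2-1}|\dot J_k| .
\label{eq:dJ}
\end{equation}
Equation~\eqref{eq:sg} gives $|\dot J_k|\le\beta n^{(1-k)/2}|\dot\xi|$. Hence $\Gamma(\theta)$ is $Cn^{-1/2}$-Lipschitz in $\xi$, and Gaussian concentration gives (ii). Let $D_i$ reverse the sign of block $i$. The substitution $f\to f\circ D_i$ changes the signs of some coordinates of $\xi$ and commutes with the projection. For $j\ne i$, it follows that
\[
\E\Gamma(m,S)_{ij}=-\E\Gamma(D_im,S)_{ij}.
\]
Since $|m-D_im|\le2$, Eqs.~\eqref{eq:lip} and \eqref{eq:sens} give $\|\Gamma(m,S)-\Gamma(D_im,S)\|\le C/\sqrt n$. This proves (iii) and completes the proof of Theorem~\ref{th:rand}.

Finally, tensors with $|J_k'|\le\beta n^{1-k/2}$ satisfy Eq.~\eqref{eq:flat}. By Eqs.~\eqref{eq:sens} and \eqref{eq:dJ}, adding them changes $\Gamma_{m,S}$ by at most $C$ in Euclidean norm. The same holds for $X$, because $|\dot X|\le C\|T_3\|_{1,2}^2|\dot T_3|$. Thus $\eps$ grows by at most a constant factor.

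\end{document}
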